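\documentclass[11pt]{llncs}

\usepackage{a4wide}
\usepackage{boxedminipage}
\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\def\C{\mathcal{C}}
\def\TTT{\mathcal{T}}
\def\A{\mathcal{A}}
\def\reg{\mathrm{reg}}
\def\eps{\varepsilon}

\title{The Connectivity Threshold for\\ Recoloring Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We consider the problem of deciding whether one $k$-coloring of a graph can be turned into another through $k$-colorings, changing a single vertex in each step. Bonsma and Paulusma solved this problem in polynomial time for $(k-2)$-connected chordal graphs, and asked about chordal graphs with cut vertices when $k=4$. We complete their theorem to a dichotomy: on $\ell$-connected chordal graphs the problem is polynomial-time solvable if $k=3$ or $\ell\ge k-2$, and PSPACE-complete for all other $k\ge4$ and $\ell$. For $k=4$, hardness holds even for planar chordal graphs with exactly one cut vertex. Hardness on chordal graphs was previously known only for sufficiently large $k$. We also extend the polynomial side to list colorings and, for fixed $k$, to shortest recoloring sequences. Both sides are obtained by lifting the colorings of cliques to a regular tree.
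\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfiguration problem one is given two solutions of a search problem, and one asks whether small local changes lead from the first to the second. The solutions and the local changes form a {\em solution graph}. For graph coloring this is the {\em $k$-color graph} $\C_k(G)$. Its nodes are the proper $k$-colorings of a graph $G$, and its edges join colorings that disagree at a single vertex. We study the following problem.

\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{$\C_k$-Reachability}\\[2pt]
\begin{tabular}{ r p{0.8\textwidth}}
\textit{~~~~Instance:} & a graph $G$ and $k$-colorings $\alpha$ and $\beta$ of $G$.\\
\textit{Question:} & do $\alpha$ and $\beta$ lie in the same component of $\C_k(G)$?
\end{tabular}
\end{boxedminipage}
\end{center}

\noindent
In the list version, {\sc $\C_L$-Reachability}, each vertex $v$ may only use colors from a given list $L(v)\subseteq\{1,\ldots,k\}$.

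For $k=3$ the problem is polynomial-time solvable~\cite{CHJ11}, and so is its shortest-path version~\cite{JKKPP16}. For every $k\ge4$ it is PSPACE-complete~\cite{BC09}, which has led to the study of special graph classes. Bonsma and Paulusma~\cite{BP19} used dynamic programming on {\em contracted solution graphs} to obtain a polynomial-time algorithm for $(k-2)$-connected chordal graphs. Hatanaka, Ito and Zhou~\cite{HIZ19} gave polynomial-time algorithms for several other classes of chordal graphs, among them split graphs and trivially perfect graphs. They also proved that the problem is PSPACE-complete on chordal graphs if $k$ is a sufficiently large constant. The list version is polynomial-time solvable on caterpillars~\cite{HIZ15}.

These results leave open how much connectivity is really needed. Bonsma and Paulusma observed that their invariant fails for $(k-3)$-connected graphs. They asked for the complexity of {\sc $\C_4$-Reachability} on chordal graphs with at least one cut vertex, and they left open whether their theorem carries over to list colorings.

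\subsection{Aims and Results}

Our aim is to find the exact range of $k$ and $\ell$ for which {\sc $\C_k$-Reachability} is tractable on $\ell$-connected chordal graphs. We prove the following (Corollary~\ref{cor:dichotomy}).

\medskip
\noindent
{\it For all $k\ge3$ and $\ell\ge0$, both {\sc $\C_k$-Reachability} and its list version, restricted to $\ell$-connected chordal graphs, are polynomial-time solvable if $k=3$ or $\ell\ge k-2$, and PSPACE-complete otherwise.}

\medskip
\noindent
This settles both questions above. Each half holds in a stronger form.

On $(k-2)$-connected chordal graphs we solve the list version in polynomial time even if $k$ is part of the input. For fixed $k$ we also find a shortest recoloring sequence (Theorem~\ref{thm:list}).

For every $k\ge4$, a single vertex cut of size $k-3$ suffices for PSPACE-completeness (Theorem~\ref{thm:hard}). In particular, {\sc $\C_4$-Reachability} is PSPACE-complete on planar chordal graphs with exactly one cut vertex. It is NP-hard even if there are only two blocks, although the algorithm of~\cite{BP19} applies to each block separately.

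\subsection{Methodology}

A clique on $k-1$ vertices leaves one color unused, so each of its vertices has exactly one possible move. Its history is therefore a word in which two equal consecutive letters cancel, that is, a point of a regular tree. In Section~\ref{sec:lifts} we show that all cliques of a $(k-2)$-tree can be moved simultaneously along shortest paths of this tree. This gives the algorithm of Section~\ref{sec:list}. Such lifting arguments go back to the work on $3$-colorings of Cereceda, van den Heuvel and Johnson~\cite{CHJ11} and to Wrochna's homotopy method~\cite{Wr20}. Liu and Wu~\cite{LW26} lift the $4$-colorings of the square of a path to the $3$-regular tree, in order to prove a lower bound on the diameter.

In Section~\ref{sec:gadgets} we use lifts to build $2$-connected gadgets in which the history of a triangle must avoid prescribed subwords. As in~\cite{BC09}, frozen cliques supply fixed colors. In Section~\ref{sec:hard} we glue such gadgets at one vertex, an operation that was used in~\cite{BP19} to produce exponentially large contracted solution graphs. The color history of this vertex determines the history of a triangle only partly, and the remaining freedom serves as memory. With this memory we evaluate a quantified Boolean formula. The evaluation scheme, with one stored bit per universal quantifier, follows the one used by Hearn and Demaine~\cite{HD05} for constraint logic.

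\section{Preliminaries}\label{sec:pre}

We write $[k]=\{1,\ldots,k\}$. All colorings are proper. An {\em $L$-coloring} gives every vertex $v$ a color from $L(v)\subseteq[k]$, and $\C_L(G)$ is the subgraph of $\C_k(G)$ induced by the $L$-colorings. A {\em recoloring sequence} is a walk in $\C_k(G)$ or $\C_L(G)$. A vertex in a clique of size $k$ can never be recolored; we call it {\em frozen}. By Savitch's theorem, both reachability problems belong to PSPACE.

A graph is {\em $\ell$-connected} if it has more than $\ell$ vertices and no vertex cut with fewer than $\ell$ vertices. It is {\em chordal} if all its induced cycles are triangles. A connected chordal graph on $n$ vertices has at most $n$ maximal cliques. One can arrange them in polynomial time as the nodes of a {\em clique tree}, in which the cliques containing any given vertex form a subtree. If $K$ and $K'$ are adjacent in this tree, then $K\cap K'$ is a vertex cut. See~\cite{BPe93} for these facts. We also need the following result.

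\begin{thm}[Ito et al.~\cite{IDHPSUU11}]\label{thm:matching}
Given two matchings of size at least $t$ in a graph, one can decide in polynomial time whether the first can be turned into the second by adding or deleting one edge at a time, such that all intermediate edge sets are matchings of size at least $t-1$.
\end{thm}

Let $\Sigma$ be a finite alphabet, and let $\eps$ be the empty word. We write $f\preceq y$, and call $f$ a {\em subword} of $y$, if $f$ arises from $y$ by deleting letters. A {\em factor} is a subword made of consecutive letters. A word {\em avoids} a set $F$ of words if none of its subwords belongs to $F$.

A word is {\em reduced} if no two consecutive letters are equal. Repeatedly deleting factors $ss$ with $s\in\Sigma$ turns any word into a unique reduced word. The reduced words form a group $W$ under concatenation followed by reduction, and $y^{-1}$ is the reverse of $y$. We also view $W$ as an infinite tree, in which $y$ and $ys$ are joined by an edge of {\em type} $s$. The path from $y$ to $y'$ in this tree is denoted by $[y,y']$. Each of its points is a prefix of $y$ or of $y'$.

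\section{The Method of Lifts}\label{sec:lifts}

Let $k\ge3$ and $|\Sigma|=k-1$. A {\em state} is an injective map $\sigma:\Sigma\to[k]$. For $s\in\Sigma$, the state $\sigma s$ is obtained from $\sigma$ by giving $s$ the unused color. Since $(\sigma s)s=\sigma$, this defines a state $\sigma y$ for every $y\in W$.

A {\em frame} is a finite tree $\TTT$ in which every edge has a type from $\Sigma$. It defines a graph $G(\TTT)$ as follows. For each $s\in\Sigma$, delete the edges of type $s$ from $\TTT$. For each remaining component create a vertex $v$ of {\em type} $s$, and denote the component by $\TTT_v$. Two vertices are adjacent if their subtrees share a node. For a node $u$, the {\em bag} $X_u=\{v\mid u\in\TTT_v\}$ is a clique with one vertex of each type. The bags at the ends of an edge of type $s$ differ exactly in their vertex of type~$s$. A $k$-coloring $\gamma$ of $G(\TTT)$ induces a state $\gamma_u$ on every bag $X_u$.

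Fix a {\em reference state} $\rho$. A {\em lift} is a map $h:V(\TTT)\to W$ such that
\[
h(u')\in\{h(u),\,h(u)s\}\qquad\text{for every edge $uu'$ of type $s$.}
\]
It is a lift {\em of} $\gamma$ if $\gamma_u=\rho\,h(u)$ for all $u$. If $v$ has type $s$ and $h$ is constant on $\TTT_v$, then we can {\em move} $v$ by replacing $h(u)$ with $h(u)s$ for all $u\in\TTT_v$. The result is a lift, because every edge leaving $\TTT_v$ has type $s$.

\begin{lem}\label{lem:lift}
\begin{enumerate}[(a)]
\item Every lift is a lift of exactly one $k$-coloring of $G(\TTT)$.
\item If $\gamma$ is a $k$-coloring and $\gamma_u=\rho y$, then $\gamma$ has exactly one lift $h$ with $h(u)=y$.
\item Let $h$ be a lift of $\gamma$. Moving $v$ changes the color of $v$ and of no other vertex. Every way of recoloring a single vertex in $\gamma$ is obtained by a move from $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Multiplying a state by $t$ changes only the color of $t$. If $v$ has type $s$, then $\TTT_v$ has no edge of type $s$, so all states $\rho\,h(u)$ with $u\in\TTT_v$ give $s$ the same color. Give $v$ this color. The coloring is proper because every edge lies in a bag.

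(b) If $xx'$ is an edge of type $s$, then $\gamma_x$ and $\gamma_{x'}$ agree outside $s$. So exactly one of $\gamma_{x'}=\gamma_x$ and $\gamma_{x'}=\gamma_xs$ holds. Hence $h$ extends uniquely from $u$ along the tree.

(c) The first claim follows from the definitions. Suppose that $v$ can be recolored with a color $c\ne\gamma(v)$. Then $c$ is the unused color of every bag containing $v$. Multiplication by a letter always changes the unused color, so $h$ is constant on $\TTT_v$. Moving $v$ gives it color~$c$.\qed
\end{proof}

Thus, once a lift of the first coloring is chosen, recoloring sequences correspond to sequences of moves. The choice is immaterial. Replacing $\rho$ by $\rho y$ and each lift $h$ by $y^{-1}h$ preserves colorings and moves, and by~(b) any two choices of a reference state and a lift of $\gamma$ are related in this way.

The next lemma is the main tool for both of our results.

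\begin{lem}\label{lem:geodesic}
For any two lifts $h$ and $h'$ there is a sequence of moves from $h$ to $h'$ during which the value at every node $u$ runs through $[h(u),h'(u)]$ without turning back.
\end{lem}

\begin{proof}
We use induction on the total length of the paths $[h(u),h'(u)]$. Suppose that $h\neq h'$. For each node $u$ with $h(u)\ne h'(u)$, let $e_u$ be the first edge of $[h(u),h'(u)]$, and let $B_u$ be the component of $W-e_u$ that contains $h(u)$. Choose $u$ such that $B_u$ is minimal under inclusion. Let $s$ be the type of $e_u$, and let $v$ be the vertex of type $s$ in $X_u$.

Since $\TTT_v$ has no edge of type $s$, neither $h$ nor $h'$ maps an edge of $\TTT_v$ onto $e_u$. So every $x\in\TTT_v$ satisfies $h(x)\in B_u$ and $h'(x)\notin B_u$. The path $[h(x),h'(x)]$ therefore passes through $h(u)$ and then through $e_u$. If $h(x)\ne h(u)$, then $e_x$ lies on $[h(x),h(u)]$ and $B_x\subsetneq B_u$, contrary to the choice of $u$. Hence $h$ is constant on $\TTT_v$. Moving $v$ advances every node of $\TTT_v$ by one step along its path and leaves the other nodes in place.\qed
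\end{proof}

Now let lists $L$ be given. Call $y\in W$ {\em allowed} at $u$ if the state $\rho y$ respects the lists of the vertices in $X_u$. Let $d_L(h,h')$ be the least number of moves from $h$ to $h'$ such that all colorings on the way, including the first and the last, are $L$-colorings. If there is no such sequence, set $d_L(h,h')=\infty$.

\begin{lem}\label{lem:distance}
The value $d_L(h,h')$ is finite if and only if, for every node $u$, all points of $[h(u),h'(u)]$ are allowed at $u$. In that case, for any choice of nodes $u_v\in\TTT_v$,
\[
d_L(h,h')=\sum_{v}\ \bigl(\text{number of edges of $[h(u_v),h'(u_v)]$ that have the type of $v$}\bigr).
\]
\end{lem}

\begin{proof}
During any sequence of moves, the value at $u$ describes a walk from $h(u)$ to $h'(u)$. This walk contains $[h(u),h'(u)]$, and its steps of type $s$ are the moves of the vertex of type $s$ in $X_u$. So the condition is necessary and the sum is a lower bound. Lemma~\ref{lem:geodesic} shows that the condition is sufficient and that the bound is attained.\qed
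\end{proof}

\section{List Recoloring of $(k-2)$-Connected Chordal Graphs}\label{sec:list}

We first reduce the problem to graphs defined by frames.

\begin{lem}\label{lem:pieces}
Let $\alpha$ and $\beta$ be $L$-colorings of a $(k-2)$-connected chordal graph $G$ on $n$ vertices. In polynomial time we can either conclude that $\beta$ is not reachable from $\alpha$, or construct instances on subgraphs $G(\TTT_1),\ldots,G(\TTT_q)$ whose distances add up to the distance from $\alpha$ to $\beta$. The frames have at most $n$ nodes in total.
\end{lem}

\begin{proof}
If $\alpha$ and $\beta$ differ on a frozen vertex, then $\beta$ is not reachable. Otherwise, replace the list of each frozen vertex $v$ by $\{\alpha(v)\}$.

Take a clique tree of $G$. Adjacent cliques share at least $k-2$ vertices, and $n\ge k-1$, so every maximal clique has $k-1$ or $k$ vertices. Delete the cliques of size $k$, and let $\TTT_1,\ldots,\TTT_q$ be the remaining components. Adjacent cliques of $\TTT_j$ differ in exactly one vertex. Assign distinct types to the vertices of one clique of $\TTT_j$. When crossing an edge of $\TTT_j$, give both this edge and the new vertex the type of the vertex that is dropped. This makes $\TTT_j$ a frame, and $G(\TTT_j)$ is the union of its cliques.

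A vertex that is not frozen lies in exactly one $G(\TTT_j)$, and this subgraph contains all its incident edges. So the subgraphs can be recolored independently.\qed
\end{proof}

Now let $G=G(\TTT)$, and fix a lift $h$ of $\alpha$, say with $\rho=\alpha_{u_0}$ and $h(u_0)=\eps$ for some node~$u_0$. The distance from $\alpha$ to $\beta$ is the minimum of $d_L(h,h')$ over all lifts $h'$ of $\beta$. There are infinitely many of these, but few of them need to be inspected.

Let $L^*(s)$ be the intersection of the lists of all vertices of type $s$. Let $\A$ be the graph on the states $\sigma$ that satisfy $\sigma(s)\in L^*(s)$ for all $s$. In $\A$ we join $\sigma$ and $\sigma s$ by an edge whose weight is the number of vertices of type $s$. A node of $\A$ describes an $L$-coloring in which vertices of equal type have equal colors. An edge of $\A$ is realized by recoloring the vertices of one type, one after the other.

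For $p\in W$, let $\mathbf p$ denote the constant lift with value $p$. For a node $u$, set $c_\alpha(u)=d_L(h,\mathbf p)$ with $p=h(u)$. This does not depend on the choice of $\rho$ and $h$. If it is finite, then $\alpha_u$ is a node of $\A$. Define $c_\beta(u)$ in the same way.

\begin{lem}\label{lem:candidates}
The distance from $\alpha$ to $\beta$ in $\C_L(G)$ is the minimum of the following values, taken over all nodes $u,u'$ of $\TTT$:
\begin{enumerate}[(a)]
\item $d_L(h,h')$, where $\alpha_u=\beta_{u'}$ and $h'$ is the lift of $\beta$ with $h'(u')=h(u)$;
\item $c_\alpha(u)+\mathrm{dist}_\A(\alpha_u,\beta_{u'})+c_\beta(u')$, where $c_\alpha(u)$ and $c_\beta(u')$ are finite.
\end{enumerate}
\end{lem}

\begin{proof}
Every finite value in this list is the length of a recoloring sequence from $\alpha$ to $\beta$. Conversely, lift a shortest such sequence to a sequence of moves from $h$ to a lift $h'$ of $\beta$. The images of $h$ and $h'$ induce subtrees of $W$. If these subtrees meet, then $d_L(h,h')$ occurs in~(a).

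Otherwise let $[p,q]$ be the shortest path between them, with $p=h(u)$ and $q=h'(u')$. For every node $x$, the path $[h(x),h'(x)]$ is the concatenation of $[h(x),p]$, $[p,q]$ and $[q,h'(x)]$. Lemma~\ref{lem:distance} then gives
\[
d_L(h,h')=c_\alpha(u)+d_L(\mathbf p,\mathbf q)+c_\beta(u').
\]
It also shows that all points of $[p,q]$ are allowed at all nodes. So $[p,q]$ yields a walk in $\A$ from $\alpha_u$ to $\beta_{u'}$ of weight $d_L(\mathbf p,\mathbf q)$. Hence the value in~(b) is at most $d_L(h,h')$.\qed
\end{proof}

Together these lemmas give our extension of the algorithmic theorem of~\cite{BP19}.

\begin{thm}\label{thm:list}
Given $k\ge3$, a $(k-2)$-connected chordal graph $G$ on $n$ vertices, lists $L(v)\subseteq[k]$ and two $L$-colorings $\alpha$ and $\beta$, one can decide in polynomial time whether $\C_L(G)$ has a path from $\alpha$ to $\beta$. If $k$ is fixed and a path exists, then a shortest one has length $O(n^2)$ and can be found in polynomial time.
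\end{thm}

\begin{proof}
By Lemma~\ref{lem:pieces} it suffices to consider $G(\TTT)$ for a frame with $N\le n$ nodes. There are $N^2$ pairs $u,u'$ in Lemma~\ref{lem:candidates}. The paths in $W$ that occur in~(a), or in the definitions of $c_\alpha$ and $c_\beta$, have at most $2N$ edges. So Lemma~\ref{lem:distance} gives these values in polynomial time.

It remains to decide whether two states are connected in $\A$. The nodes of $\A$ are the matchings of size $k-1$ in the bipartite graph that joins each $s\in\Sigma$ to the colors in $L^*(s)$. No matching is larger. Hence a sequence as in Theorem~\ref{thm:matching} with $t=k-1$ alternately deletes an edge and adds an edge at the same letter. Such sequences correspond to walks in $\A$, so Theorem~\ref{thm:matching} applies.

For fixed $k$, the graph $\A$ has at most $k!$ nodes, so we can compute shortest paths in it. The proof of Lemma~\ref{lem:geodesic} constructs the required moves. Since $G(\TTT)$ has $N+k-2$ vertices, every finite value in Lemma~\ref{lem:candidates} is at most $(N+k-2)(2N+k!)=O(N^2)$. Summing over the frames gives $O(n^2)$.\qed
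\end{proof}

\section{Gadgets with Forbidden Subwords}\label{sec:gadgets}

From now on $k=4$ and $\Sigma=\{z,a,b\}$. We write a state $\sigma$ as $(\sigma(z),\sigma(a),\sigma(b))$, and we fix the reference state $\rho=(3,4,1)$.

\begin{lem}\label{lem:gadget}
Let $F$ be a nonempty finite set of nonempty words, and let $R\ge1$. In time polynomial in $R$ and the total length of $F$, we can construct a $2$-connected planar chordal graph $H(F,R)$ containing a triangle $\{z,a,b\}$. It has a set of {\em standard} $4$-colorings, each with a unique {\em position} in $W$, such that the following properties hold.
\begin{enumerate}[(G1)]
\item If a standard coloring has position $y$, then the triangle has state $\rho y$, and $y$ avoids $F$.
\item Every reduced word of length at most $R$ that avoids $F$ is the position of a standard coloring, and such a coloring can be found in polynomial time.
\item Recoloring one vertex of a standard coloring gives a standard coloring. The position changes from $y$ to $ys$ if this vertex is $s\in\{z,a,b\}$, and does not change otherwise.
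\item Any two standard colorings, with positions $y$ and $y'$, are joined by a recoloring sequence in which the position runs through $[y,y']$ without turning back.
\end{enumerate}
\end{lem}

\begin{proof}
For a letter $s$, let $B(s)=(s's'')^R$, where $s'$ and $s''$ are the other two letters. For $f=f_1\cdots f_t\in F$, define
\[
w_f=B(f_1)\,f_1\,B(f_2)\,f_2\cdots f_{t-1}\,B(f_t).
\]
Matching the letters of $f$ greedily from the left shows that $f\not\preceq w_f$. On the other hand, suppose that $y$ has length at most $R$ and $f\not\preceq y$. Greedy matching then gives $y=y_1f_1y_2\cdots f_{j-1}y_j$ for some $j\le t$, where $y_i$ does not contain the letter $f_i$. Since $y_i\preceq B(f_i)$, we obtain $y\preceq w_f$.

Let $\TTT$ be the frame consisting of a node $u^*$ and, for every $f\in F$, a separate path from a leaf $u_f$ to $u^*$ whose edge types spell $w_f$. We name the vertices of $X_{u^*}$ by their types $z,a,b$. To obtain $H(F,R)$ from $G(\TTT)$, add for every $f$ a new vertex adjacent to the three vertices of $X_{u_f}$. This graph is built from a triangle by repeatedly gluing a $K_3$ or a $K_4$ onto an edge. So it is $2$-connected, planar and chordal.

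A coloring is {\em standard} if its restriction to $G(\TTT)$ has a lift $h$ with $h(u_f)=\eps$ for all $f\in F$. The added vertices then have color~$2$. This lift is unique by Lemma~\ref{lem:lift}(b), and we define the position to be $h(u^*)$.

For every $f$, the position is the reduced form of a subword of $w_f$. Hence it is a subword of $w_f$ and does not contain $f$. This proves (G1). If $y$ is as in (G2), choose an occurrence of $y$ in each $w_f$, and let $h$ change exactly along the corresponding edges. This proves (G2). The bags $X_{u_f}$ and the added vertices are frozen, so (G3) follows from Lemma~\ref{lem:lift}(c). Finally, (G4) follows from Lemma~\ref{lem:geodesic}, because the sequence given there never changes the value at any $u_f$.\qed
\end{proof}

\noindent
{\bf Remark 1.} In the language of~\cite{BP19}, the positions form one component of the contracted solution graph of $H(F,R)$ with terminals $z,a,b$. This component is a subtree of $W$, in agreement with the structure theorem of that paper. Lemma~\ref{lem:gadget} lets us choose its shape.

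\section{Recoloring Chordal Graphs with One Cut Vertex}\label{sec:hard}

We will identify the vertices $z$ of several gadgets. The gadgets then interact only through the sequence of colors taken by $z$, so we begin by describing this sequence geometrically.

\subsection{Traces}

Let $Y$ be the infinite $3$-regular tree, colored with $[4]$ such that every closed neighborhood contains all four colors. A {\em line missing $c$} is a component of the forest that remains when the vertices of color $c$ are deleted. Lines are two-way infinite paths. A path with two edges has three distinct colors, so it lies on exactly one line.

Choose a {\em root} $r\in Y$ of color $3=\rho(z)$. The {\em trace} of a word is the following walk from $r$. Starting from the state $\rho$, apply the letters one by one. At each letter $z$, step to the neighbor that has the new color of $z$. Deleting a factor $ss$ does not change the end of the trace. The distance from the root to the end is at most the number of letters $z$. Since $z$ never has the same color as $a$ or $b$, we also have the following.

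\begin{lem}\label{lem:line}
Let $s\in\{a,b\}$. While a factor without the letter $s$ is read, the trace stays on one line, which misses the current color of $s$.
\end{lem}

\noindent
{\it Example 1.} Each of the four words below leads from $\rho$ back to $\rho$, and gives $z$ the colors shown:
\[
(bz)^3:\ 1,2,3;\qquad (zb)^3:\ 2,1,3;\qquad (az)^3:\ 4,2,3;\qquad (za)^3:\ 2,4,3.
\]
The word $aba$ exchanges $\rho$ and $\overline\rho=(3,1,4)$. Let $\overline w$ be the word $w$ with $a$ and $b$ interchanged. By symmetry, reading $\overline w$ from $\overline\rho$ moves $z$ in the same way as reading $w$ from $\rho$.

\subsection{The Construction}

Let $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$ be a quantified Boolean formula with $n\ge1$, where $\varphi$ is in conjunctive normal form and no variable occurs twice in a clause. Deciding whether $\Phi$ is true is PSPACE-complete~\cite{SM73}. Let $U$ be the set of indices of the universal variables, and let $I=U\cup\{0\}$. For $i\in I$, let $\varphi_i$ consist of the clauses of $\varphi$, the unit clauses $x_j$ for all $j\in U$ with $j>i$, and, if $i\neq0$, the unit clause $\neg x_i$. Set
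\[
p_i=9n+3i,\qquad m_i=3(n+1-i),\qquad M=p_i+m_i=12n+3,\qquad R=60n.
\]

Fix a line $\Lambda$ of $Y$ missing color $4$, the {\em spine}. Name its vertices $v_t$, $t\in\mathbb Z$, in order, such that the color of $v_t$ is congruent to $t$ modulo~$3$. For $i\in I$, let $\Lambda_i$ be the line through $v_{p_i}$ that misses color~$1$. It meets the spine in the edge $v_{p_i-1}v_{p_i}$. {\em Leg $i$} is the path with $m_i$ edges on $\Lambda_i$ that starts at $v_{p_i}$ and leads away from the spine. Its other end $r_i$ has color~$3$ and distance $M$ from $v_0$.

We use one {\em register} and one {\em flag} for each $i\in I$. Each is a gadget from Lemma~\ref{lem:gadget} together with a root for its traces.

\medskip
\noindent
{\bf The register} is $H(F_\reg,R)$ with root $v_0$. Write a position as $y=g_0zg_1z\cdots zg_d$, where the {\em gaps} $g_t$ are words over $\{a,b\}$. As $y$ is reduced, $g_1,\ldots,g_{d-1}$ are nonempty. If $d\ge3l-1$, then $y$ {\em stores} a value $\xi_l$ for the variable $x_l$: it is $0$ if $g_{3l-2}$ begins with $b$, and $1$ if it begins with $a$.

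The set $F_\reg$ contains $z^{M+1}$. For every $i\in I$, every clause $C$ of $\varphi_i$ and each $(s,s')\in\{(a,b),(b,a)\}$, it also contains the word $f(i,C,s)$ obtained from $z^M$ by inserting
\begin{itemize}
\item the letter $b$ after the $(3l-2)$th $z$, for every literal $x_l$ of $C$;
\item the letter $a$ after the $(3l-2)$th $z$, for every literal $\neg x_l$ of $C$;
\item the letter $s$ after the $(p_i-1)$th $z$, and the letter $s'$ after the $p_i$th $z$.
\end{itemize}

\noindent
{\bf Flag $i$} is $H(F_i,R)$ with root $r_i$, where
\[
F_i=\{\,zba\,z^{9n+3},\ zaba\,z^{m_i}\,\}.
\]
It is {\em on} if its position has the form $gzy'$, where $g$ is a word over $\{a,b\}$ and the state $\rho g$ gives $a$ the color~$1$. Otherwise it is {\em off}.

\medskip
\noindent
The graph $G_\Phi$ is obtained from disjoint copies of these $|U|+2$ gadgets by identifying their vertices~$z$. It is planar and chordal, its only cut vertex is $z$, and its blocks are the gadgets.

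To define the two colorings, let
\[
w_0=(bz)^3,\qquad w_1=aba\,(az)^3\,aba,\qquad e_i=(bz)^{p_i-3n}(az)^{m_i}.
\]
By Example~1, both $w_0$ and $w_1$ lead from $\rho$ to $\rho$ and, when started at $v_{3t}$, walk along the spine to $v_{3t+3}$. For an assignment $\xi\in\{0,1\}^n$, let $y(\xi)$ be the reduced form of $w_{\xi_1}\cdots w_{\xi_n}$. No letter $z$ cancels, because the trace is a path. The gap $g_{3l-2}$ of $y(\xi)$ is the single letter that encodes $\xi_l$. Reading $e_i$ at $v_{3n}$ in state $\rho$ leads along the path to $r_i$ and ends in state~$\rho$.

For $\xi\in\{0,1\}^n$ and $S\subseteq I$, let $\gamma(\xi,S)$ be a coloring of $G_\Phi$ that is standard on every gadget and has the following positions:
\[
\text{register: }y(\xi);\qquad \text{flag $i\notin S$: }e_i^{-1};\qquad \text{flag $i\in S$: }aba\,\overline{e_i^{-1}}.
\]
All their traces end at $v_{3n}$, so all gadgets give $z$ the color~$3$. Flag $i$ is on exactly if $i\in S$. These colorings exist and can be found in polynomial time, by (G2) and Lemmas~\ref{lem:register}(b) and~\ref{lem:flagyes}(a) below. Our instance is
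\[
G_\Phi,\qquad \alpha=\gamma(0^n,\emptyset),\qquad \beta=\gamma(0^n,\{0\}).
\]

The intended behavior is as follows. A flag can only be switched at its root, and the register admits a visit to $r_i$ only if it stores an assignment satisfying $\varphi_i$. While flag $i$ is off, it blocks the roots $r_j$ with $j<i$. While it is on, it protects the stored values of $x_1,\ldots,x_{i-1}$.

\subsection{The Behavior of the Gadgets}

\begin{lem}\label{lem:register}
\begin{enumerate}[(a)]
\item If a position of the register has a trace ending at $r_i$, then it stores an assignment that satisfies $\varphi_i$.
\item Every reduced word with fewer than $M$ letters $z$, such as $y(\xi)$, avoids $F_\reg$. If $\xi$ satisfies $\varphi_i$, then the reduced form of $y(\xi)e_i$ avoids $F_\reg$. Both $y(\xi)$ and $y(\xi)e_i$ have length at most~$R$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The position $y$ avoids $z^{M+1}$, and $r_i$ has distance $M$ from $v_0$. So $y$ has exactly $M$ letters $z$, and its trace is the path from $v_0$ to $r_i$. While the factor $z\,g_{p_i-1}\,z\,g_{p_i}\,z$ is read, the trace visits the colors $1,2,3,4$. By Lemma~\ref{lem:line}, this factor contains both $a$ and $b$. As both gaps are nonempty, there are distinct letters $s$ in $g_{p_i-1}$ and $s'$ in $g_{p_i}$. If the stored assignment falsified a clause $C$ of $\varphi_i$, then we would have $f(i,C,s)\preceq y$, contrary to (G1).

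(b) Every word in $F_\reg$ has at least $M$ letters $z$, which proves the first claim. The reduced form $y$ of $y(\xi)e_i$ has exactly $M$ letters $z$. So an occurrence of $f(j,C,s)$ in $y$ must map each gap into the gap with the same index. We have $g_t=b$ for $3n<t<p_i$, and $g_t=a$ for $p_i\le t<M$. If $j\ne i$, then $g_{p_j-1}$ and $g_{p_j}$ are the same single letter, so there is no occurrence. If $j=i$, an occurrence would mean that $\xi$ falsifies $C$. Finally, $y(\xi)$ has length at most $12n$, and $e_i$ has length $18n+6$.\qed
\end{proof}

The next lemma says what a flag forbids. It concerns all positions, not only the intended ones.

\begin{lem}\label{lem:flagno}
Let $y$ be a position of flag $i$.
\begin{enumerate}[(a)]
\item If the flag is on, then the trace of $y$ does not end at $v_{3i-4}$.
\item If the flag is off, then the trace of $y$ does not end at any $r_j$ with $j<i$.
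\end{enumerate}
\end{lem}

\begin{proof}
Suppose otherwise, and let $P$ be the path in $Y$ from $r_i$ to the end of the trace. In both cases, $P_0=P\cap\Lambda_i$ is the initial segment of $P$ that ends at $v_{p_i-1}$, and it has $m_i+1\ge4$ edges. At every moment, the edges of $P$ that the trace has used so far form an initial segment of $P$. We call them {\em covered}. We use the following observation.
\begin{itemize}
\item[$(\ast)$] If the trace first stays on a line other than $\Lambda_i$, and then stays on a second line, then all edges covered up to this point lie in $P_0$.
\end{itemize}
Indeed, the first line covers at most one edge, because the first two edges of $P$ lie only on $\Lambda_i$. If the second line covers at least two further edges, then it contains two consecutive edges among the first three edges of $P$, so it equals $\Lambda_i$.

Write $y=gzy'$, where $g$ is a word over $\{a,b\}$.

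(a) Since the flag is on, $b$ does not have color $1$ in $\rho g$. Write $y'=y_1y_2y_3$, where $y_1$ is the longest prefix without $b$, and $y_2$ is the longest prefix of the remainder without $a$. By Lemma~\ref{lem:line}, the trace stays on a line other than $\Lambda_i$ during $zy_1$, and on some line during $y_2$. By $(\ast)$, the $(p_i-1)-(3i-4)=9n+3$ edges of $P$ outside $P_0$ are covered during $y_3$. In particular $y_3$ is nonempty, so $y_2$ begins with $b$ and $y_3$ begins with $a$. Hence $zba\,z^{9n+3}\preceq y$, contrary to (G1).

(b) Since the flag is off, $a$ does not have color $1$ in $\rho g$. Write $y'=y_1y_2y_3y_4$, where $y_1$, $y_2$ and $y_3$ are successively chosen as long as possible without $a$, without $b$ and without $a$, respectively. By Lemma~\ref{lem:line} and $(\ast)$, only edges of $P_0$ are covered during $zy_1y_2$.

During $y_3$ the trace stays on one line. If it covered an edge of leg $j$, then this line would also contain the part of the spine from $v_{p_i-1}$ to $v_{p_j}$. That part has at least two edges, so the line would be $\Lambda$, which contains no edge of a leg. Hence all $m_j>m_i$ edges of leg $j$ are covered during $y_4$. In particular $y_4$ is nonempty, so $y_2$, $y_3$ and $y_4$ begin with $a$, $b$ and $a$. Thus $zaba\,z^{m_i}\preceq y$, contrary to (G1).\qed
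\end{proof}

Next we show that a flag permits everything we need. Negative powers are inverses in $W$, so $(zb)^{-t}=(bz)^t$.

\begin{lem}\label{lem:flagyes}
Let $i\in I$. The following reduced words, and hence all their prefixes, avoid $F_i$ and have length at most $R$.
\begin{enumerate}[(a)]
\item For $0\le t\le3n$: the word $y=(za)^{m_i}(zb)^{p_i-t}$ and, if $t\ge3i-3$, the word $aba\,\overline y$. For $t=3n$ we have $y=e_i^{-1}$.
\item For $j\in I\setminus\{i\}$ and $y=e_i^{-1}e_j=(za)^{m_i}(zb)^{p_i-p_j}(az)^{m_j}$: the word $aba\,\overline y$ and, if $j>i$, the word $y$.
\end{enumerate}
\end{lem}

\begin{proof}
The lengths are at most $3+2(3n+3)+24n+2(3n+3)\le R$.

Consider one of the listed words $y$. Its letters other than $z$ form a word in $a^*b^*a^*$. Both words of $F_i$ contain $ba$ followed by at least $m_i$ letters $z$. In case~(a), $y$ has no subword $ba$. In case~(b), at most $m_j<m_i$ letters $z$ follow any occurrence of $ba$ as a subword.

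Now consider one of the listed words $aba\,\overline y$. Both words of $F_i$ begin with $z$, so an occurrence of either lies inside $\overline y$. The letters of $\overline y$ other than $z$ form a word in $b^*a^*b^*$, so $aba\not\preceq\overline y$. The number of letters $z$ after the first $a$ of $\overline y$ is $p_i-t-1\le9n+2$ in case~(a). In case~(b) it is at most $|p_i-p_j|+m_j\le6n+3\le9n+2$. So $zba\,z^{9n+3}\not\preceq\overline y$.\qed
\end{proof}

\subsection{Correctness of the Reduction}

For $0\le l\le n$, let $\Phi_l(\xi_1,\ldots,\xi_l)$ be the formula $Q_{l+1}x_{l+1}\cdots Q_nx_n\,\varphi$ with the values $\xi_1,\ldots,\xi_l$ substituted for $x_1,\ldots,x_l$. So $\Phi_0=\Phi$.

\begin{lem}\label{lem:sound}
If $\C_4(G_\Phi)$ has a path from $\alpha$ to $\beta$, then $\Phi$ is true.
\end{lem}

\begin{proof}
By (G3), all gadgets have standard colorings along the whole path. In $\alpha$, the traces of their positions end at a common vertex. When $z$ is recolored, all these ends move to the neighbor with the new color of $z$. Other steps do not move them. So the traces always have a common end, which we call the {\em location}.

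In each step a position gains or loses at most its last letter. This has two consequences. First, flag $i$ can only be switched on by a step that adds the first $z$ to its position, and just before this step the location is $r_i$. Second, as long as the location has distance at least $3l-1$ from $v_0$, the register stores a value $\xi_l$ and this value does not change.

While flag $i$ is on, the location stays in the component of $Y-v_{3i-4}$ that contains $r_i$, by Lemma~\ref{lem:flagno}(a). For $i\ge2$, all vertices of this component have distance at least $3i-3$ from~$v_0$. So from the moment just before flag $i$ is switched on, and for as long as it stays on, the stored values $\xi_1,\ldots,\xi_{i-1}$ do not change.

We prove the following by induction along the path: just before any step that switches on flag $i$, the formula $\Phi_i(\xi_1,\ldots,\xi_i)$ is true for the stored values, and $\xi_i=0$ if $i\neq0$.

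Consider such a moment. The location is $r_i$, so the stored assignment $\xi$ satisfies $\varphi_i$ by Lemma~\ref{lem:register}(a). In particular $\Phi_n(\xi)$ is true, and $\xi_i=0$ if $i\ne0$. By Lemma~\ref{lem:flagno}(b), every flag $l\in U$ with $l>i$ is on. All flags are off in $\alpha$, so we may apply the induction hypothesis to the last step that switched on flag $l$. By the previous paragraph, $\Phi_l(\xi_1,\ldots,\xi_{l-1},0)$ is true for the current values.

Now let $l>i$ and suppose that $\Phi_l(\xi_1,\ldots,\xi_l)$ is true. If $x_l$ is existential, then $\Phi_{l-1}(\xi_1,\ldots,\xi_{l-1})$ is true. If $x_l$ is universal, then $\xi_l=1$ because $\xi$ satisfies $\varphi_i$. So both values of $x_l$ give a true formula, and we reach the same conclusion. Descending from $l=n$, we find that $\Phi_i(\xi_1,\ldots,\xi_i)$ is true. This completes the induction.

Flag $0$ is off in $\alpha$ and on in $\beta$, so some step switches it on. Hence $\Phi_0$ is true.\qed
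\end{proof}

For the converse, we define two operations on pairs $(\xi,S)$.
\begin{itemize}
\item $\mathrm{Flip}(l)$, for $l\in[n]$, changes $\xi_l$. It is {\em legal} if $S$ contains no $i>l$.
\item $\mathrm{Switch}(j)$, for $j\in I$, adds $j$ to $S$ or removes it. It is {\em legal} if $\xi$ satisfies $\varphi_j$ and $S$ contains every $i\in I$ with $i>j$.
\end{itemize}
A legal operation can be legally undone by repeating it.

\begin{lem}\label{lem:operations}
If a legal operation turns $(\xi,S)$ into $(\xi',S')$, then $\C_4(G_\Phi)$ has a path from $\gamma(\xi,S)$ to $\gamma(\xi',S')$.
\end{lem}

\begin{proof}
For each gadget we give a word that leads from its old position to its new one. We check that reading it passes only through reduced words of length at most $R$ that avoid the forbidden set, and that all these words produce the same walk in $Y$.

This suffices. By (G2) and (G4), each gadget then has a recoloring sequence between its two colorings, and $z$ takes the same succession of colors in all these sequences. The gadgets share only $z$. So we can advance each sequence to its next recoloring of $z$, recolor $z$ in all of them at once, and repeat.

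For $\mathrm{Flip}(l)$, the walk goes from $v_{3n}$ to $v_{3l-3}$ and back. The register reads the reverse of $w_{\xi_l}\cdots w_{\xi_n}$, followed by $w_{\xi'_l}\cdots w_{\xi'_n}$. Its intermediate words have length at most $12n$ and at most $3n$ letters $z$, so Lemma~\ref{lem:register}(b) applies. Let $w=(zb)^{q}(bz)^{q}$ with $q=3(n-l+1)$. The flags outside $S$ read $w$, and the flags in $S$ read $\overline w$. Every $i\in S$ satisfies $i\le l$, so Lemma~\ref{lem:flagyes}(a) applies with $t=3l-3$.

For $\mathrm{Switch}(j)$, we may assume by symmetry that $j\notin S$. The walk goes from $v_{3n}$ to $r_j$ and back. The register reads $e_j$ followed by $e_j^{-1}$, which is possible by Lemma~\ref{lem:register}(b). The flags $i\ne j$ outside $S$ read the same word, and the flags in $S$ read it with $a$ and $b$ interchanged. The former satisfy $i<j$, so Lemma~\ref{lem:flagyes} applies to all of them. In each of these cases we use that $e_j$ is reduced, so that every intermediate word is a prefix of the word at $v_{3n}$ or of the word at $r_j$. Finally, flag $j$ reads $e_j$, which takes it from $e_j^{-1}$ to $\eps$, and then reads $aba\,\overline{e_j^{-1}}$. It passes only through prefixes of its old and new positions.\qed
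\end{proof}

\begin{lem}\label{lem:complete}
If $\Phi$ is true, then $\C_4(G_\Phi)$ has a path from $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
We prove the following for $l=n,n-1,\ldots,0$. Suppose that $\Phi_l(\xi_1,\ldots,\xi_l)$ is true and that $S$ contains no index greater than $l$. Then some legal sequence of operations, all with indices greater than $l$, leads from $(\xi,S)$ to a pair $(\xi',S')$ such that $\xi'$ satisfies $\varphi$, and such that $\xi'_j=1$ and $j\in S'$ for all $j\in U$ with $j>l$. Note that the legality of such a sequence does not depend on $S\cap\{0,\ldots,l\}$.

For $l=n$, take the empty sequence. Now assume the claim for $l$, and let $(\xi,S)$ satisfy the hypothesis for $l-1$. If $x_l$ is existential, give $\xi_l$ a value that makes $\Phi_l$ true, and apply the claim for $l$.

If $x_l$ is universal, set $\xi_l=0$ and apply the claim for $l$. The resulting assignment satisfies $\varphi_l$, so $\mathrm{Switch}(l)$ is legal. Perform it, and then undo the sequence given by the claim, in reverse order. Now $l$ belongs to the current set and no larger index does. So we may set $\xi_l=1$ and apply the claim for $l$ once more. This proves the claim for $l-1$.

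Apply the claim with $l=0$ to $(0^n,\emptyset)$, perform $\mathrm{Switch}(0)$, and undo the sequence. We arrive at $(0^n,\{0\})$, and Lemma~\ref{lem:operations} gives the required path.\qed
\end{proof}

We can now state the main result of this section.

\begin{thm}\label{thm:hard}
For every $k\ge4$, {\sc $\C_k$-Reachability} is PSPACE-complete on $(k-3)$-connected chordal graphs that have exactly one vertex cut of size $k-3$. It is NP-hard even if deleting this cut leaves only two components. For $k=4$, both statements hold for planar graphs.
\end{thm}

\begin{proof}
Let $k=4$. The instance $(G_\Phi,\alpha,\beta)$ can be constructed in polynomial time, and by Lemmas~\ref{lem:sound} and~\ref{lem:complete} it is a yes-instance if and only if $\Phi$ is true. If all variables are existential, then this is a reduction from {\sc Satisfiability}, and $G_\Phi$ has two blocks.

For $k>4$, add a clique $Z$ of $k-4$ vertices adjacent to all of $G_\Phi$, and color it with $5,\ldots,k$ in both colorings. The new graph is chordal. Since $G_\Phi$ contains a $K_4$, the vertices of $Z$ are frozen, so the answer does not change. Every vertex cut consists of $Z$ and a vertex cut of $G_\Phi$. Hence the graph is $(k-3)$-connected, and $Z\cup\{z\}$ is its only vertex cut of size $k-3$.\qed
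\end{proof}

\begin{corol}\label{cor:dichotomy}
Let $k\ge3$ and $\ell\ge0$. On $\ell$-connected chordal graphs, {\sc $\C_k$-Reachability} and {\sc $\C_L$-Reachability} with lists in $[k]$ are polynomial-time solvable if $k=3$ or $\ell\ge k-2$, and PSPACE-complete otherwise.
\end{corol}

\begin{proof}
For $k=3$, {\sc $\C_k$-Reachability} is polynomial-time solvable on all graphs~\cite{CHJ11}. The list version reduces to it: add a triangle colored $1,2,3$, and join each vertex to the triangle vertices whose colors are missing from its list. The remaining cases follow from Theorems~\ref{thm:list} and~\ref{thm:hard}.\qed
\end{proof}

\noindent
{\bf Remark 2.} The same threshold separates quadratic from superpolynomial distances, without any complexity assumption. Let all $n$ variables be universal and let $\varphi$ have no clauses. Then $G_\Phi$ has $O(n^4)$ vertices and $\beta$ is reachable from $\alpha$. Suppose that, along some path from $\alpha$ to $\beta$, the register never stores a certain assignment $\eta$. Then the proof of Lemma~\ref{lem:sound} applies with the condition $x\ne\eta$ in place of $\varphi$, and shows that $\forall x\,(x\ne\eta)$, which is absurd. So every path from $\alpha$ to $\beta$ contains at least $2^n$ colorings.

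\section{Discussion}\label{sec:discussion}

Corollary~\ref{cor:dichotomy} determines the complexity of recoloring chordal graphs for every number of colors and every connectivity. It shows that the bound $k-2$ of Bonsma and Paulusma cannot be lowered for any $k\ge4$, unless $\mathrm{P}=\mathrm{PSPACE}$. Two related questions are not answered by our results.

\medskip
\noindent
{\it 1. What is the complexity of {\sc $\C_4$-Reachability} on interval graphs and on proper interval graphs?}

\medskip
\noindent
The question for proper interval graphs was raised in~\cite{BP19}. Our reduction does not apply, because it joins many long paths of triangles at a common triangle and many such gadgets at a common vertex.

\medskip
\noindent
{\it 2. What is the exact complexity of {\sc $\C_4$-Reachability} on chordal graphs with a bounded number of blocks?}

\medskip
\noindent
Theorem~\ref{thm:hard} gives NP-hardness for two blocks, but our proof of PSPACE-hardness uses one additional block for every universal quantifier.

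\begin{thebibliography}{99}

\bibitem{BPe93}
J.~R.~S. Blair and B.~Peyton.
An introduction to chordal graphs and clique trees.
In {\em Graph Theory and Sparse Matrix Computation}, pages 1--29. Springer, 1993.

\bibitem{BC09}
P.~Bonsma and L.~Cereceda.
Finding paths between graph colourings: PSPACE-completeness and superpolynomial distances.
{\em Theoretical Computer Science}, 410:5215--5226, 2009.

\bibitem{BP19}
P.~Bonsma and D.~Paulusma.
Using contracted solution graphs for solving reconfiguration problems.
{\em Acta Informatica}, 56:619--648, 2019. arXiv:1509.06357.

\bibitem{CHJ11}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Finding paths between 3-colorings.
{\em Journal of Graph Theory}, 67:69--82, 2011.

\bibitem{HIZ15}
T.~Hatanaka, T.~Ito, and X.~Zhou.
The list coloring reconfiguration problem for bounded pathwidth graphs.
{\em IEICE Transactions on Fundamentals}, E98-A:1168--1178, 2015.

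\bibitem{HIZ19}
T.~Hatanaka, T.~Ito, and X.~Zhou.
The coloring reconfiguration problem on specific graph classes.
{\em IEICE Transactions on Information and Systems}, E102-D:423--429, 2019.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
{\em Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{IDHPSUU11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
{\em Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{JKKPP16}
M.~Johnson, D.~Kratsch, S.~Kratsch, V.~Patel, and D.~Paulusma.
Finding shortest paths between graph colourings.
{\em Algorithmica}, 75:295--321, 2016.

\bibitem{LW26}
L.~Liu and B.~Wu.
$r$-Hued coloring reconfiguration graphs for sparse graph classes.
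arXiv:2612.46373.

\bibitem{SM73}
L.~J. Stockmeyer and A.~R. Meyer.
Word problems requiring exponential time.
In {\em Proceedings of STOC 1973}, pages 1--9, 1973.

\bibitem{Wr20}
M.~Wrochna.
Homomorphism reconfiguration via homotopy.
{\em SIAM Journal on Discrete Mathematics}, 34:328--350, 2020.

\end{thebibliography}

\end{document}
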